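\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Short proofs for fast wins in fair biased games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemens and Mikala\v{c}ki found the number of rounds Maker needs in the $(a:a)$ perfect matching, Hamilton cycle and path factor games on $K_n$, and found it to within one round for the star factor game. They also gave a winning strategy for Red in the strong $(2:2)$ Hamilton cycle game. We give short, self-contained proofs of all these results, including the unbiased cases that they quote from earlier papers. The main simplification is that Maker discards her surplus steps in the first round, so that the last round always starts from a position of the same size.
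\end{abstract}

\section{Introduction}

Fix a positive integer $a$ and a family $\mathcal F$ of subsets of $E(K_n)$, the \emph{winning sets}. In the \emph{fair} $(a:a)$ \emph{Maker-Breaker game} $\mathcal F$, a round consists of Breaker claiming $a$ unclaimed edges and Maker then doing the same. Maker wins once she owns a winning set. We write $\tau_{\mathcal F}(a:a)$ for the smallest number of rounds in which she can force a win; see~\cite{Book} for background.

We consider four families: the matchings with $\lfloor n/2\rfloor$ edges ($\mathcal M_n$), the Hamilton cycles ($\mathcal H_n$), and, for $k\mid n$, the $P_k$-factors ($\mathcal P_{k,n}$) and the $S_k$-factors ($\mathcal S_{k,n}$). Here $P_k$ and $S_k$ are the path and the star on $k$ vertices, and a factor consists of $n/k$ vertex disjoint copies.

For $a=1$, the perfect matching game was solved by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS}, and the Hamilton cycle game by Hefetz and Stich~\cite{HS}. Bounds for the games in which only Breaker has a larger bias appear in~\cite{MS}. Clemens and Mikala\v{c}ki~\cite{CM} treated fair games with any fixed $a$ and obtained the following four theorems.

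\begin{theorem}\label{thm:PM}
For every $a\geq1$ and all sufficiently large $n$,
\[
\tau_{\mathcal M_n}(a:a)=
\begin{cases}
n/2+1 & \text{if $a=1$ and $n$ is even,}\\
\lceil \lfloor n/2\rfloor/a\rceil & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The second value is $\lceil n/(2a)\rceil-1$ if $2a\mid n-1$, and $\lceil n/(2a)\rceil$ if not.

\begin{theorem}\label{thm:Ham}
For every $a\geq1$ and all sufficiently large $n$,
\[
\tau_{\mathcal H_n}(a:a)=
\begin{cases}
n/a+1 & \text{if $a\leq2$ and $a\mid n$,}\\
\lceil n/a\rceil & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:Pk}
For all $a,k\geq1$ with $(a,k)\neq(1,2)$ and all sufficiently large $n$ divisible by $k$,
\[
\tau_{\mathcal P_{k,n}}(a:a)=\left\lceil\frac{(k-1)n}{ka}\right\rceil .
\]
\end{theorem}

The exception $(a,k)=(1,2)$ is not listed in~\cite{CM}, but Theorem~\ref{thm:PM} shows that it is necessary.

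\begin{theorem}\label{thm:Sk}
For all $a\geq1$, $k\geq3$ and all sufficiently large $n$ divisible by $k$,
\[
\tau_{\mathcal S_{k,n}}(a:a)\leq\left\lfloor\frac{(k-1)n}{ka}\right\rfloor+1 .
\]
\end{theorem}

\textbf{Strong games.} In the \emph{strong} version of a game, Red moves first, Blue moves second, and whoever completes a winning set first is the winner. Ferber and Hefetz~\cite{FH} showed how fast strategies for Maker lead to explicit strategies for Red. The following result is also from~\cite{CM}.

\begin{theorem}\label{thm:strong}
If $n$ is even and sufficiently large, Red can win the strong $(2:2)$ Hamilton cycle game in at most $n/2+1$ rounds.
\end{theorem}

We prove all five theorems without using any earlier result. Two observations account for most of the simplification.

First, if Maker needs $m$ edges and has $\lceil m/a\rceil$ rounds, then she has $a\lceil m/a\rceil-m$ steps to spare. In~\cite{CM} these steps fall in the last round. Maker may then have so few edges left to claim that Breaker can block all direct completions. She has to repair this with augmenting paths or rotations, for which she must control Breaker's degrees beforehand. We discard the spare steps in the \emph{first} round. For perfect matchings with $a\geq2$ and for Hamilton cycles with $a\geq3$, a greedy rule then works to the very end. The degree control, the repairs and the final case distinctions (four and six cases, respectively) all disappear. The remaining values of $a$ need only short additions.

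Second, a tree on $k$ vertices costs Maker $k-1$ steps, but it can be placed so that it makes $k$ of Breaker's edges irrelevant. This count reduces both factor games to a matching game of constant size. It replaces the phases used in~\cite{CM} for stars, as well as the five rules, four invariants and potential function used there for paths.

The other ideas are taken from earlier work. Covering Breaker's edges greedily, and joining the edges of a matching into longer paths, go back to~\cite{HKSS,HS}. Our Propositions~\ref{prop:two} and~\ref{prop:link} condense the counting in Sections~3 and~4 of~\cite{CM}. From~\cite{CM} we also take the removal of vertices of large degree, where it is still needed, and the use of Blue's isolated vertices in the strong game. The double threats for $a=1$ are of the kind used in~\cite{HKSS,HS}. Leaving a matching of pendant edges to the end is done in~\cite{CFGHL,CM}.

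\medskip

\textbf{Notation and terminology.} Maker's and Breaker's current graphs are $M$ and $B$, and edges in neither graph are \emph{free}. A \emph{move} consists of $a$ \emph{steps}, one for each edge. We write $e(G)$, $\delta(G)$ and $d_G(v)$ for the number of edges of $G$, its minimum degree and the degree of $v$. Unless we say otherwise, \emph{isolated} means isolated in $M$, and paths have at least one edge. In each strategy some of Breaker's edges are declared \emph{bad}, and $b$ is their current number. Maker \emph{removes} a bad edge when she makes it cease to be bad. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

\medskip

Section~\ref{sec:pre} contains the common tools. Theorems~\ref{thm:PM}, \ref{thm:Ham} and~\ref{thm:strong} are proved in Sections~\ref{sec:PM}, \ref{sec:Ham} and~\ref{sec:strong}, and the two factor games follow in Sections~\ref{sec:Pk} and~\ref{sec:Sk}.

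\section{Preliminaries}\label{sec:pre}

As usual, Maker may \emph{skip} a step. She takes an arbitrary edge, leaves it out of $M$ and continues to regard it as free. If her strategy later asks for this edge, she adds it to $M$ and takes another arbitrary edge in the same way.

To play with \emph{budget} $m$, Maker skips $a\lceil m/a\rceil-m$ steps of her first move, and no others. She then claims her $m$th edge in round $\lceil m/a\rceil$, we always have $e(B)<e(M)+2a$, and
\begin{equation}\label{eq:div}
a \text{ divides } m-e(M) \text{ at the start of each of her moves after the first.}
\end{equation}

The next statement lets her remove two bad edges in one step.

\begin{proposition}\label{prop:two}
Let $G$ be a loopless multigraph on a vertex set $U$. Let $H$ be a set of $b<\delta(G)$ edges, not necessarily in $G$, each with an endpoint in $U$. Suppose that any two edges of $H$ without a common endpoint in $U$ are joined by an edge of $G$. Then some edge of $G$ outside $H$ meets at least $\min\{b,2\}$ edges of $H$.
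\end{proposition}

\begin{proof}
Every vertex of $U$ lies on an edge of $G$ outside $H$, so we are done if some vertex of $U$ lies on at least $\min\{b,2\}$ edges of $H$. Otherwise $b\geq2$, and no two edges of $H$ share a vertex of $U$. An edge of $G$ joining two of them is therefore not in $H$.
\end{proof}

Suppose now that $M$ consists of $p$ disjoint paths covering all vertices, so that $e(M)=n-p$. A \emph{link} is an edge of $K_n$ between endpoints of different paths. An edge of $B$ is \emph{bad} if it joins two of the $2p$ endpoints, possibly of the same path. Claiming a link lowers $p$ by one, removes the bad edges that the link meets, and creates no new endpoint.

\begin{proposition}\label{prop:link}
If $b\leq2p-3$, then there is a free link which meets at least $\min\{b,2\}$ bad edges, and at least three if $b>p$.
\end{proposition}

\begin{proof}
Each endpoint lies on $2p-2>b$ links, and any two disjoint bad edges are joined by a link. So the first assertion follows from Proposition~\ref{prop:two}.

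Let $b>p$. Then $p\geq4$ and $b\geq5$. If an endpoint lies on three bad edges, take any free link at it. Otherwise the bad edges form a graph of maximum degree exactly two. Take a vertex $v$ of degree two, and let $S$ consist of $v$, its two neighbours in this graph, and the other endpoint of its path. As $S$ spans at most $|S|\leq4$ bad edges, some bad edge has an endpoint $w\notin S$. Then $vw$ is a free link meeting at least three bad edges.
\end{proof}

We call such a link \emph{greedy}. It lowers $b$ by at least two or to zero. Hence it preserves the inequality $b\leq2p-3$ as long as at least two paths remain.

\section{Weak Perfect Matching Game}\label{sec:PM}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:PM}}]
The lower bound follows by counting edges, unless $a=1$ and $n$ is even. In that case, a win in round $n/2$ requires a matching with $n/2-1$ edges after the previous round, and Breaker takes the only edge that completes it.

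\medskip

\textbf{Maker's strategy.} Let $U$ be the set of isolated vertices, and call Breaker's edges inside $U$ bad. In each step Maker claims a free edge inside $U$ which meets at least $\min\{b,2\}$ bad edges. By Proposition~\ref{prop:two}, applied to the complete graph on $U$, she can do so whenever
\begin{equation}\label{eq:PM}
b\leq|U|-2 .
\end{equation}
A step lowers $|U|$ by two, and it lowers $b$ by at least two or to zero. So it suffices to check~\eqref{eq:PM} at the start of each move.

\medskip

\textbf{Case $a\geq2$.} Ignoring one vertex if necessary, assume that $n$ is even. Maker plays with budget $n/2$. In her first two moves $b\leq2a$ and $U$ is large, so~\eqref{eq:PM} holds and the second move ends with $b=0$. Inductively, each later move starts with $b\leq a$ and, by~\eqref{eq:div}, with $|U|\geq2a$. Since $a\leq2a-2$, she can play this move, and it again ends with $b=0$.

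\medskip

\textbf{Case $a=1$.} If $n$ is odd, each move starts with $b\leq1$ and $|U|\geq3$, so the strategy works. If $n$ is even, Maker first claims a path $xzy$. She then follows the strategy, counting Breaker's edges between $U$ and $\{x,y\}$ as bad too; Proposition~\ref{prop:two} allows this. At first $b\leq3$, and after two more rounds every move starts with $b\leq1$ and ends with $b=0$. As $|U|$ is odd, she reaches $U=\{u\}$ with both $ux$ and $uy$ free. After Breaker's reply she claims one of them. This gives a perfect matching after $2+(n-4)/2+1=n/2+1$ rounds.
\end{proof}

\section{Weak Hamilton Cycle Game}\label{sec:Ham}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Ham}}]
Maker needs at least $\lceil n/a\rceil$ rounds. Suppose that $a\leq2$ and $a\mid n$. To win in round $n/a$, she must own $n-a$ edges of a Hamilton cycle before that round. These edges have at most $a$ completions, and Breaker spoils each with one edge. This proves the lower bound. For the upper bound it suffices to win with budget $n$ if $a\geq3$, and with budget $n+1$ if $a\leq2$.

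\medskip

\textbf{Maker's strategy} has two stages, followed by an ending that depends on $a$.

\medskip

\textbf{Stage I.} Maker claims free edges between isolated vertices for as long as there are any. She then joins each remaining isolated vertex to an endpoint of one of her paths.

\medskip

\textbf{Stage II.} Maker claims greedy links.

\medskip

The vertices missed by the matching in Stage~I form a clique in $B$, so there are $O(\sqrt n)$ of them. They can be attached, since Maker has $n-O(\sqrt n)$ endpoints and Breaker has at most $n/2+O(\sqrt n)$ edges. Thus Stage~II begins with $p=n/2-O(\sqrt n)$ and $b\leq p+O(\sqrt n)$.

Consider a move in Stage~II which starts with $p\geq2a$ and $b\leq2p-3$. By Proposition~\ref{prop:link}, its $a$ links exist. Either they remove all bad edges, or they remove at least $2a$ of them, and at least $2a+1$ if $b>p$. Breaker then adds at most $a$ bad edges. So the next move starts with $p'=p-a\geq a$ paths and $b'$ bad edges, where
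\begin{equation}\label{eq:excess}
b'-p'\leq\max\{b-p-1,\,0\}.
\end{equation}
Hence any positive excess $b-p$ vanishes within $O(\sqrt n)$ rounds, and during these rounds $b\leq2p-3$ holds because $p=n/2-O(\sqrt n)$. From then on, as long as $p\geq a$,
\begin{equation}\label{eq:inv}
b\leq p \text{ at the start of each of Maker's moves.}
\end{equation}
For $p\geq3$ this implies $b\leq2p-3$, so she can continue.

\medskip

\textbf{Case $a\geq3$.} By~\eqref{eq:div}, Maker's last move starts with $p=a$. She claims $a-2$ greedy links, which leave $p=2$ and $b\leq1$. The four remaining links form two disjoint pairs, each of which completes a Hamilton cycle. One of the pairs is free, and she claims it.

\medskip

\textbf{Case $a=2$.} Maker interrupts Stage~II once, at the first move that starts with $p\leq\sqrt n$. At that moment $e(B)\leq n$, so at most $2000$ vertices have degree at least $n/1000$ in $B$. She claims a free link at each of them that is still an endpoint, and then resumes Stage~II. During the interruption $b\leq p+O(1)$, so these links exist, and~\eqref{eq:excess} restores~\eqref{eq:inv} within $O(1)$ further rounds. Only $O(\sqrt n)$ rounds remain, so for the rest of the game
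\begin{equation}\label{eq:deg}
d_B(v)<n/900 \text{ for every remaining endpoint } v .
\end{equation}

By~\eqref{eq:div}, her last move but one starts with $p=3$. Two greedy links give a Hamilton path $v_1\dots v_n$. As in the proof of Ore's theorem~\cite{Ore}, each of the $n-3$ disjoint pairs $\{v_1v_{i+1},v_iv_n\}$, $2\leq i\leq n-2$, completes a Hamilton cycle. By~\eqref{eq:deg}, she can claim one of these pairs in her last move.

\medskip

\textbf{Case $a=1$.} Before Stage~I, Maker grows two disjoint paths on $\lfloor n/50\rfloor$ vertices each, which is possible since Breaker meanwhile has at most $n/25$ edges. We call these paths, and any paths that later contain them, \emph{long}. She then plays Stages~I and~II with the above interruption, but uses only \emph{permitted} links, namely those that do not join the two long paths.

In Stage~I she can attach the leftover vertices, as she has more than $0.94n$ endpoints and $e(B)<0.53n$. Stage~II begins with $p>0.47n$ and $b<p+n/20$. We check that, while $p\geq3$, she can achieve~\eqref{eq:excess} with a permitted link.

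Suppose that $b>p$. Inductively, this happens only in the first $n/20$ rounds of Stage~II or within $O(1)$ rounds of the interruption. In both situations $6<b<2p-4$, so every endpoint lies on a free permitted link. The second paragraph of the proof of Proposition~\ref{prop:link} now gives a permitted link meeting three bad edges. The only change is that, if $v$ is on a long path, we add the endpoints of the other long path to $S$, and use $|S|\leq6<b$.

Suppose that $b\leq p$. Maker must leave at most $p-2$ bad edges, so it suffices to remove two if $b\geq3$, and one if $b=2$. Among the endpoints of paths that are not long, let $u$ lie on the largest number $d$ of bad edges. All links at $u$ are permitted, and at least one is free.
\begin{itemize}
\item If $d\geq2$, or if $d=1$ and $b\leq2$, she takes any free link at $u$.
\item If $d=1$ and $b\geq3$, then the bad edge at $u$ and the other endpoint of the path of $u$ involve at most three vertices, which span at most two bad edges. So some bad edge has an endpoint $w$ outside these vertices, and she takes $uw$.
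\item If $d=0$, all bad edges lie among the four endpoints of the long paths. She joins $u$ to one of these that lies on at least $b/2$ bad edges.
\end{itemize}

Thus her move in round $n-1$ starts with just the two long paths, with $b\leq2$ and with~\eqref{eq:deg}. Let their endpoints be $u_1,v_1$ and $u_2,v_2$. Each path contains at least $n/150-O(1)$ disjoint triples of consecutive inner vertices. By~\eqref{eq:deg}, all but at most $n/225$ of these triples are \emph{clean}, meaning that Breaker has no edge from them to the four endpoints.

If $u_1v_1$ is free, Maker claims it. After Breaker's reply she picks a clean triple $z^-,z,z^+$ on the first path and claims $u_2z$. Now each of $v_2z^-$ and $v_2z^+$ completes a Hamilton cycle, and she gets one of them. The case where $u_2v_2$ is free is symmetric.

Otherwise the bad edges are $u_1v_1$ and $u_2v_2$, so all four links are free. Maker picks a clean triple $z^-,z,z^+$ on the first path, listed in order from $u_1$, and claims $u_1z$. The vertices of this path can now be traversed both from $v_1$ to $u_1$ and from $v_1$ to $z^-$. After Breaker's reply, one of the disjoint sets
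\[
\{v_1u_2,\ v_2u_1,\ v_2z^-\},\qquad \{v_1v_2,\ u_2u_1,\ u_2z^-\}
\]
is still free. She claims its first edge, after which each of its other two edges completes a Hamilton cycle. In either case she wins in round $n+1$.
\end{proof}

\section{Strong Hamilton Cycle Game}\label{sec:strong}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strong}}]
Red plays Stages~I and~II of Section~\ref{sec:Ham} for $a=2$, with the interruption, but she skips no step. The analysis only uses upper bounds on the number of the opponent's edges, so it still applies. Her move in round $n/2-1$ therefore starts with $p=4$, $b\leq4$ and~\eqref{eq:deg}. In this move she claims two links that leave $b=0$, as greedy links do.

If Blue's graph is at this moment a union of disjoint paths and isolated vertices, with at least one isolated vertex, she fixes such a vertex $x$ and also ensures that $x$ is not one of her endpoints afterwards. To see that she can, suppose that $x$ is an endpoint. Her first link can leave $b\leq1$. For $b\leq3$ a greedy link does so. For $b=4$ the bad edges use at most seven endpoints, so some endpoint $v$ lies on exactly two of them. The set $S$ in the proof of Proposition~\ref{prop:link} spans at most three edges of Blue's forest, so that proof gives a link meeting three bad edges. If $x$ is still an endpoint after the first link, all links at $x$ are free, and she takes one that meets the remaining bad edge, if any. Otherwise her second link is greedy.

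Red now has two paths, and she wins in round $n/2$ unless Blue claims one link from each of the two completing pairs. Suppose he does. These two links share a vertex $w$. In round $n/2$, Red claims a free link and obtains a Hamilton path. She will complete a Hamilton cycle in round $n/2+1$, as in Section~\ref{sec:Ham}, and she has one step left to stop Blue from winning first.

Blue can only win first if his $n$ edges after round $n/2$ form a Hamilton cycle. Then, before he took the two links, his graph was a proper subgraph of that cycle with $w$ isolated. Hence $x$ was defined, and it is still isolated in his graph. His present $n-2$ edges must therefore form a path through all other vertices, and he needs both edges from $x$ to its endpoints. Red uses her remaining step to claim one of them, unless she owns one already.
\end{proof}

\section{$P_k$-factor game}\label{sec:Pk}

We begin with a reduction that serves both factor games.

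\begin{proposition}\label{prop:reduce}
Let $T$ be a tree on $k\geq3$ vertices, and let $T^-$ be $T$ with a leaf deleted. There is a constant $C=C(a,k)$ such that the following holds for every sufficiently large constant $q$ and all sufficiently large $n$ divisible by $k$. Even if she skips steps in her first move, Maker can reach a position in which
\begin{itemize}
\item $M$ is a disjoint union of $n/k-q$ copies of $T$, $q$ copies of $T^-$ and $q$ isolated vertices;
\item Breaker has at most $C$ edges between the isolated vertices and the copies of $T^-$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $L=k^2(2k+a)$ and $C=L+k+a$. Maker builds her trees one after another, each by starting at an isolated root and attaching isolated vertices one at a time. She first builds $q$ copies of $T^-$, which is possible as $e(B)=O(1)$ during this time. Let $W$ be their vertex set, and let $R$ be the current set of isolated vertices. Call Breaker's edges from $R$ to $R\cup W$ bad.

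She then builds copies of $T$ until $|R|=q$. Let $b_j$ be the number of bad edges immediately after the $j$th copy is finished, and let $b_0=O(1)$ be their number immediately after the copies of $T^-$ are finished. While she builds $t$ consecutive copies, Breaker claims fewer than $(k-1)t+a$ edges. In particular, if $|R|\geq b_j+2k+a$, she can build the next copy from any root in $R$.

If $b_j\geq L$, she places the next copy so that it removes at least $k$ bad edges. If some vertex of $R$ lies on $k$ bad edges, she takes it as the root. Otherwise at least $L/k$ vertices of $R$ lie on bad edges, and each has fewer than $k$ neighbours in $B[R]$. So $L/k^2=2k+a$ of them form an independent set in $B$. She builds the copy inside this set, which is possible since Breaker meanwhile claims fewer than $k+a$ edges. Each of the $k$ vertices of the copy removes a different bad edge.

It follows that
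\[
b_j\leq\max\{b_0-j+a,\ C\}.
\]
Indeed, if $b_i\geq L$ for all $i<j$, then $b_j\leq b_0+(k-1)j+a-kj$. Otherwise, let $i<j$ be the last index with $b_i<L$; then $b_j\leq L+(k-1)(j-i)+a-k(j-i-1)\leq C$.

This bound also shows, by induction, that the condition $|R|\geq b_j+2k+a$ always holds. For $j\leq b_0$ we have $b_j=O(1)$ and $|R|=n-O(1)$. For $j>b_0$ we have $b_j\leq C$ and $|R|\geq q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Pk}}]
A $P_k$-factor has $m=(k-1)n/k$ edges, which gives the lower bound. The case $k=1$ is trivial and the case $k=2$ is part of Theorem~\ref{thm:PM}, so let $k\geq3$. Maker plays with budget $m$.

\medskip

\textbf{Stage I.} She applies Proposition~\ref{prop:reduce} to $T=P_k$, with $q$ large in terms of $a$ and $k$.

\medskip

\textbf{Stage II.} She matches the copies of $P_{k-1}$ to the isolated vertices. Suppose that $p=m-e(M)$ of each remain. Take all edges of $K_n$ from the endpoints of these paths to the isolated vertices, and identify the two endpoints of each path. The resulting multigraph $G$ is $K_{p,p}$ with every edge doubled. Call Breaker's edges in $G$ bad. In each step Maker claims a free edge of $G$ which meets at least $\min\{b,2\}$ bad edges.

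\medskip

By Proposition~\ref{prop:two}, she can do so whenever $b<2p$, and this inequality persists within a move. If a full move starts with $b$ bad edges, the next starts with at most $\max\{b-a,a\}$. Stage~II begins with $b\leq C$ and $p=q$. So after at most $C+1$ rounds, during which $b\leq C+a<p$, every move starts with $b\leq a$. By~\eqref{eq:div}, every move also starts with $p\geq a$. Hence $b<2p$ holds until the factor is complete.
\end{proof}

\section{Weak $S_k$-factor game}\label{sec:Sk}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Sk}}]
Since $S_3=P_3$, we may assume that $k\geq4$. Let $m=(k-1)n/k$. Maker plays with budget $m+1$, which takes $\lceil(m+1)/a\rceil=\lfloor m/a\rfloor+1$ rounds.

\medskip

\textbf{Stage I.} She applies Proposition~\ref{prop:reduce} to $T=S_k$, with $q$ large in terms of $a$ and $k$.

\medskip

\textbf{Stage II.} Let $G=K_{p,p}$ join the centres of the $p$ unfinished stars to the $p$ isolated vertices, and call Breaker's edges in $G$ bad. At the start of this stage, at most $8k$ vertices have degree at least $n/(4k)$ in $B$. Maker first claims a free edge of $G$ at each of them that is still in $G$. This is possible, because meanwhile $b\leq C+8k+a$ and $p\geq q-8k$.

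She then plays as in Stage~II of Section~\ref{sec:Pk}. Proposition~\ref{prop:two} now requires $b<p$, which again persists within a move. As before, after a number of rounds independent of $q$, every move starts with $b\leq a$. So she can play each move that starts with $p>a$. By~\eqref{eq:div}, $a$ divides $p+1$ at the start of each move. She therefore reaches a move which starts with $b\leq a$, and with $p=a-1$ if $a\geq2$ or $p=1$ if $a=1$.

\medskip

\textbf{Stage III.} If $p\geq2$, split $G$ into $p$ perfect matchings. As $b\leq p+1<2p$, one of them has at most one bad edge, and Maker claims $p-1$ free edges of it.

In all cases, one unfinished centre $x$ and one isolated vertex $y$ remain, and Maker has two steps left. Both vertices have degree at most $n/(4k)+O(1)$ in $B$. So one of her $n/k-1$ finished stars is joined by Breaker to neither $x$ nor $y$. She joins its centre to $y$, and then joins $x$ to one of its $k-1$ original leaves. Between these two steps Breaker claims one edge if $a=1$ and none otherwise, so such a leaf is available. Her graph now contains an $S_k$-factor.
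\end{proof}

\section{Concluding remarks and open problems}

\textbf{Tree factors.} For $a\geq2$, Section~\ref{sec:Sk} applies to any fixed tree $T$ on $k\geq3$ vertices. The neighbour of the deleted leaf takes the role of the centre, and a single leaf suffices in Stage~III because the last two steps belong to the same move. Thus Maker builds a $T$-factor within $\lfloor(k-1)n/(ka)\rfloor+1$ rounds.

\medskip

\textbf{Star factor game.} When $a$ divides $(k-1)n/k$, Theorem~\ref{thm:Sk} leaves two possible values for the duration. The problem of deciding between them, raised in~\cite{CM}, is not addressed here.

\end{document}
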